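\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\newcommand\bfi{\mathbf{i}}
\newcommand\tf{\widetilde{f}}
\newcommand\R{\mathbb{R}}

\begin{document}

\title[The Anderson-Mirkovi\'{c} inclusion]{A short proof of the Anderson-Mirkovi\'{c} inclusion for Mirkovi\'{c}-Vilonen polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Mirkovi\'{c} proposed a convex-geometric recipe $AM_j$ for the Kashiwara operator $\widetilde{f}_j$ on Mirkovi\'{c}-Vilonen polytopes. The recipe can fail, but Jiang and Sheng proved that $AM_j(P)\subseteq\widetilde{f}_j(P)$ always holds, using preprojective algebras and diagram automorphisms. We give a short proof which is the same in every type. Along a root subgroup a generalized minor is a polynomial in one variable, and the inclusion is read off from its first and last coefficients. The same polynomial yields the two explicit formulas of Jiang and Sheng, one of them in a larger range.
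\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Mirkovi\'{c}-Vilonen (MV) polytopes were introduced by Anderson \cite{An} as moment images of certain cycles in the affine Grassmannian. Kamnitzer \cite{Kam2} showed that they are the pseudo-Weyl polytopes which obey the tropical form of the Pl\"{u}cker relations of Berenstein and Zelevinsky \cite{BZ1}. They index the canonical basis, and so they carry Kashiwara operators $\tf_j$. About half of the vertices of $\tf_j(P)$ can be seen directly from $P$. The others are only given implicitly, through the tropical Pl\"{u}cker relations \cite{Kam1}.

Anderson and Mirkovi\'{c} conjectured that $\tf_j(P)$ equals a polytope $AM_j(P)$ built from $P$ by means of a reflection. Kamnitzer \cite{Kam1} confirmed this in type $A$ and disproved it in type $C_3$. Further proofs in type $A$ are due to Saito \cite{Sai} and to Genz, Koshevoy and Schumann \cite{GKS}, and Naito and Sagaki \cite{NS} found corrected statements in types $B$ and $C$. Kamnitzer asked whether the inclusion
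\[
AM_j(P)\subseteq \tf_j(P)
\]
survives in all types \cite[Question 2]{Kam1}. Jiang and Sheng \cite{JS} proved that it does, and theirs is the only proof we know of that covers all types. For simply-laced types it relies on the Kashiwara-Saito crystal of components of nilpotent varieties, on the Baumann-Kamnitzer description of MV polytopes by modules over preprojective algebras \cite{BK}, and on Crawley-Boevey's formula for $\mathrm{Ext}^1$. The remaining types are then reached by folding and a case analysis.

The purpose of this paper is to prove the inclusion with none of these tools and with no distinction of types. We write the numbers $M_\gamma$ defining $P$ as valuations of the generalized minors $\Delta_\gamma(g)$ of one group element $g$ over $\R((t))$. Applying $\tf_j$ amounts to multiplying $g$ by an element $y_j(z)$ of a root subgroup. For $n=\langle h_j,\gamma\rangle>0$, the representation theory of $\SL_2$ gives
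\[
\Delta_\gamma(g\,y_j(z))=\Delta_\gamma(g)+\cdots+\Delta_{s_j\gamma}(g)\,z^{n}.
\]
The first term forces $\tf_j(P)$ to contain $P$, and the last term forces it to contain the reflected vertices.

Beyond standard facts on Weyl groups and $\SL_2$, we quote two results, and both underlie the definitions of the objects involved. One is Kamnitzer's rule for $\tf_j$ (Theorem \ref{thm crystal}). The other is the family of rank two identities whose tropicalization defines MV polytopes (Theorem \ref{thm Plucker}).

The method has well-known sources. Studying canonical bases through positive points over a field of Laurent series goes back to Lusztig \cite{Lu}, and the link between MV polytopes and valuations of minors is Kamnitzer's \cite{Kam2}. Geometric liftings of Kashiwara operators were introduced by Berenstein and Zelevinsky \cite{BZ2} and by Berenstein and Kazhdan \cite{BeK}. Closest to our argument is the work of Baumann and Gaussent \cite[Section 4]{BG}. They describe the crystal operators on MV cycles by the action of a root subgroup, and the inclusion $P\subseteq\tf_j(P)$ can also be deduced from their results. Our contribution is the observation that, in this setting, the theorems of \cite{JS} follow from the single expansion displayed above.

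Section \ref{sec MV} fixes the definitions and Section \ref{sec results} states the results. In Section \ref{sec minors} we lift MV polytopes to the group. The proofs are completed in Section \ref{sec proofs}.

\section{MV polytopes and their crystal structure}\label{sec MV}

\subsection{Notations}\label{subsec notations}
Let $\mathfrak{g}$ be a complex simple Lie algebra of any finite type, with Chevalley generators $E_i,F_i,h_i$, simple roots $\alpha_i$ and fundamental weights $\varpi_i$ ($i\in I$). Let $\mathfrak{h}_\R$ be the real span of the $h_i$. The Weyl group $W$ has simple reflections $s_i$, identity $e$ and longest element $w_0$. The elements of $\Gamma=\{w\varpi_i\mid w\in W,\ i\in I\}$ are the \textit{chamber weights}. For $j\in I$ put
\[
W_j^-=\{w\mid s_jw<w\},\quad W_j^+=W\setminus W_j^-,\quad
\Gamma^j=\bigcup_{i\in I}W_j^-\varpi_i,\quad \Gamma_j=\Gamma\setminus\Gamma^j .
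\]
The coroot $w^{-1}h_j$ is negative exactly when $w\in W_j^-$. Hence $\langle h_j,w\varpi_i\rangle$ is $\leq0$ for $w\in W_j^-$ and $\geq 0$ for $w\in W_j^+$. When it vanishes, $w\varpi_i=s_jw\varpi_i$. Therefore
\begin{equation}\label{equ signs}
\Gamma^j=\{\gamma\in\Gamma\mid\langle h_j,\gamma\rangle\leq0\},\qquad
\bigcup_{i\in I}W_j^+\varpi_i=\{\gamma\in\Gamma\mid\langle h_j,\gamma\rangle\geq0\}.
\end{equation}

For a reduced word $\bfi=(i_1,\dots,i_r)$ of any element of $W$, let
\[
\Gamma(\bfi)=\{s_{i_1}\cdots s_{i_k}\varpi_i\mid 0\leq k\leq r,\ i\in I\}.
\]
If $\bfi=(j,\bfi')$ begins with $j$, then its nonempty prefixes lie in $W_j^-$. Since $s_j\varpi_i=\varpi_i$ for $i\neq j$, we get
\begin{equation}\label{equ word}
\Gamma(\bfi)=\{\varpi_j\}\cup s_j\Gamma(\bfi'),\qquad s_j\Gamma(\bfi')\subseteq\Gamma^j .
\end{equation}

\subsection{MV polytopes}\label{subsec MV}
We follow \cite{Kam2}. Let $(\mu_w)_{w\in W}$ be points of the coroot lattice such that $\langle\mu_v-\mu_w,w\varpi_i\rangle\geq0$ for all $v,w,i$. Their convex hull $P$ is a \textit{pseudo-Weyl polytope}, with vertices $\mu_\bullet$. The integers $M_{w\varpi_i}=\langle\mu_w,w\varpi_i\rangle$ depend only on the weights $w\varpi_i$, and
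\[
P=P(M_\bullet)=\{x\in\mathfrak{h}_\R\mid\langle x,\gamma\rangle\geq M_\gamma\text{ for all }\gamma\in\Gamma\}.
\]

One calls $P$ an \textit{MV polytope} if $M_\bullet$ satisfies the \textit{tropical Pl\"{u}cker relations}. For instance, if $i$ and $j$ are joined by a simple edge, $ws_i>w$ and $ws_j>w$, the relation is
\begin{equation}\label{equ A2}
M_{ws_i\varpi_i}+M_{ws_j\varpi_j}=\min\{M_{w\varpi_i}+M_{ws_is_j\varpi_j},\ M_{ws_js_i\varpi_i}+M_{w\varpi_j}\}.
\end{equation}
The general definition is recalled in Section \ref{subsec lifts}. MV polytopes are considered up to translation, and we normalize them by $\mu_{w_0}=0$.

\subsection{The Kashiwara operators}
The operators $\tf_j$ are transported from the canonical basis. The following description may be taken as their definition.

\begin{thm}[{\cite[Theorem 3.5]{Kam1}}]\label{thm crystal}
If $P$ is an MV polytope with vertices $\mu_\bullet$, then $\tf_j(P)$ is the unique MV polytope whose vertices $\mu'_\bullet$ satisfy $\mu'_e=\mu_e-h_j$ and $\mu'_w=\mu_w$ for all $w\in W_j^-$.
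\end{thm}

For $k\geq0$ we write $\tf_j^k(P)=P^{(k)}=P(M^{(k)}_\bullet)$, and we abbreviate $M^{(1)}_\bullet$ to $M'_\bullet$. The theorem gives
\begin{equation}\label{equ crystal}
M^{(k)}_{\varpi_j}=M_{\varpi_j}-k,\qquad M^{(k)}_\gamma=M_\gamma\quad(\gamma\in\Gamma^j).
\end{equation}

\section{The Anderson-Mirkovi\'{c} operators and main results}\label{sec results}

\subsection{The Anderson-Mirkovi\'{c} operators}
Let $P=P(M_\bullet)$ be an MV polytope with vertices $\mu_\bullet$, and let $j\in I$. Put $c=c_j(P)=M_{\varpi_j}-M_{s_j\varpi_j}-1$, and let
\begin{equation}\label{equ reflection}
r_j(x)=s_j(x)+c\,h_j=x-(\langle x,\alpha_j\rangle-c)\,h_j
\end{equation}
be the reflection of $\mathfrak{h}_\R$ in the hyperplane $\langle x,\alpha_j\rangle=c$. By definition, $AM_j(P)$ is the smallest of the pseudo-Weyl polytopes $Q$, with vertices $\nu_\bullet$, that have the following properties:
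\begin{enumerate}
\item[(i)] $\nu_w=\mu_w$ for $w\in W_j^-$;
\item[(ii)] $\nu_e=\mu_e-h_j$;
\item[(iii)] $\mu_w\in Q$ for $w\in W_j^+$;
\item[(iv)] $r_j(\mu_w)\in Q$ for every $w\in W_j^-$ with $\langle\mu_w,\alpha_j\rangle\geq c$.
\end{enumerate}

\subsection{Main results}
In the three statements below, $P=P(M_\bullet)$ is any MV polytope and $j$ is any element of $I$. The first is the main theorem of \cite{JS}.

\begin{thm}[{\cite[Theorem 3.4]{JS}}]\label{thm main}
The polytope $\tf_j(P)$ has the properties {\rm(i)--(iv)}. Thus $AM_j(P)\subseteq\tf_j(P)$.
\end{thm}

Our argument also gives the two formulas which accompany it.

\begin{thm}[{\cite[Theorem 3.5]{JS}}]\label{thm one}
If $\gamma\in\Gamma$ and $\langle h_j,\gamma\rangle=1$, then
\[
M'_\gamma=\min\{M_\gamma,\ M_{s_j\gamma}+c_j(P)\}.
\]
\end{thm}

\begin{thm}\label{thm string}
The integer $m=M_{\varpi_j}-M_{s_j\varpi_j}-M_{-s_j\varpi_j}$ is nonnegative. For every $k\geq\max\{0,m-1\}$ we have $AM_j(P^{(k)})=P^{(k+1)}$ and
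\begin{equation}\label{equ string}
M^{(k+1)}_\gamma=M^{(k)}_{s_j\gamma}+c_j(P^{(k)})\langle h_j,\gamma\rangle\qquad(\gamma\in\Gamma_j).
\end{equation}
\end{thm}

In \cite[Theorem 3.7]{JS} this is stated for $k>m$.

\section{MV polytopes and generalized minors}\label{sec minors}

\subsection{Generalized minors}
Let $G$ be the split simply connected group over $\R$ attached to $\mathfrak{g}$, and let $K=\R((t))$, with its usual valuation $\val$ (so $\val 0=\infty$). Let $\varphi_j:\SL_2\to G$ be the homomorphism given by $E_j,F_j,h_j$. As in \cite[Section 1.4]{FZ}, set
\[
x_j(z)=\exp(zE_j),\qquad y_j(z)=\exp(zF_j),\qquad
\overline{s_j}=\varphi_j\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and $\overline{w}=\overline{s_{i_1}}\cdots\overline{s_{i_r}}$ for any reduced word of $w$. Fix a highest weight vector $v_{\varpi_i}$ in each fundamental representation. The vector $v_\gamma=\overline{w}\,v_{\varpi_i}$ depends only on $\gamma=w\varpi_i$. For $g\in G(K)$, the \textit{generalized minor} $\Delta_\gamma(g)$ is the coefficient of $v_{\varpi_i}$ in the weight decomposition of $g\,v_\gamma$.

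Suppose that $n=\langle h_j,\gamma\rangle\geq0$. By \eqref{equ signs} we may take $w\in W_j^+$. Then $w^{-1}\alpha_j$ is positive, so $E_jv_\gamma=0$, and also $\overline{s_jw}=\overline{s_j}\,\overline{w}$. Thus $v_\gamma$ is the highest weight vector of an irreducible $\SL_2$-module of dimension $n+1$, whose lowest weight vector is
\begin{equation}\label{equ sl2}
v_{s_j\gamma}=\overline{s_j}\,v_\gamma=F_j^nv_\gamma/n!.
\end{equation}
Let $p_l\in K$ be the coefficient of $v_{\varpi_i}$ in $g\,F_j^lv_\gamma/l!$. Expanding the exponential, we obtain
\begin{equation}\label{equ expansion}
\Delta_\gamma(g\,y_j(z))=\sum_{l=0}^np_lz^l,\qquad p_0=\Delta_\gamma(g),\quad p_n=\Delta_{s_j\gamma}(g).
\end{equation}
Every $\delta\in\Gamma^j$ is of the form $s_j\gamma$ with $\gamma$ as above. So $F_jv_\delta=0$, and
\begin{equation}\label{equ invariance}
\Delta_\delta(g\,y_j(z))=\Delta_\delta(g)\qquad(\delta\in\Gamma^j).
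\end{equation}

\subsection{Lifts of MV polytopes}\label{subsec lifts}
An expression is \textit{subtraction-free} if it is built from its variables by sums, products and quotients. Its \textit{tropicalization} is obtained by replacing these three operations by $\min$, $+$ and $-$. The Pl\"{u}cker relations of Berenstein and Zelevinsky are explicit identities of the following shape.

\begin{thm}[{\cite[Section 4 and Corollary 6.6]{BZ1}; see also \cite[Theorem 1.16]{FZ}}]\label{thm Plucker}
Let $\bfi$ and $\bfi'$ be reduced words of $w_0$ which differ by one braid move, and let $\gamma\in\Gamma(\bfi')\setminus\Gamma(\bfi)$. Then an identity $\Delta_\gamma=R(\Delta_\delta:\delta\in\Gamma(\bfi))$ holds on $G$, with $R$ subtraction-free.
\end{thm}

The tropical Pl\"{u}cker relations are by definition the tropicalizations
\[
M_\gamma=R^{\mathrm{trop}}(M_\delta:\delta\in\Gamma(\bfi))
\]
of these identities; see \cite[Section 3.2]{Kam2}, and \cite[Section 2.1]{Kam2} for $G_2$. For example, \eqref{equ A2} comes from
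\[
\Delta_{ws_i\varpi_i}\Delta_{ws_j\varpi_j}=\Delta_{w\varpi_i}\Delta_{ws_is_j\varpi_j}+\Delta_{ws_js_i\varpi_i}\Delta_{w\varpi_j}.
\]
We will not need the explicit form of any of them.

For $q\in\mathbb{Z}$, let $K_q$ be the set of series in $K$ whose lowest term is $at^q$ with $a>0$. Positive lowest terms cannot cancel, so
\begin{equation}\label{equ trop}
K_q+K_{q'}\subseteq K_{\min\{q,q'\}},\qquad K_qK_{q'}\subseteq K_{q+q'},\qquad K_q^{-1}=K_{-q}.
\end{equation}
We say that $g\in G(K)$ is a \textit{lift} of $P(M_\bullet)$ if $\Delta_\gamma(g)\in K_{M_\gamma}$ for all $\gamma\in\Gamma$. The next lemma is in substance a consequence of \cite{BZ1}, but it is quickly proved directly.

\begin{lem}\label{lem lift}
Let $P=P(M_\bullet)$ be an MV polytope.
\begin{enumerate}
\item[(a)] Let $\bfi$ be a reduced word of $w_0$. If $\Delta_\gamma(g)\in K_{M_\gamma}$ for all $\gamma\in\Gamma(\bfi)$, then $g$ is a lift of $P$.
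\item[(b)] $P$ has a lift.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $\Delta_\gamma(g)$ satisfy the Pl\"{u}cker relations and the $M_\gamma$ satisfy their tropicalizations. By \eqref{equ trop}, the hypothesis therefore passes from $\bfi$ to any word one braid move away. Braid moves connect all reduced words of $w_0$, and the sets $\Gamma(\bfi)$ for these words cover $\Gamma$.

(b) By (a), it suffices to prove the following: for any reduced word $\bfi$ and any nonzero elements $u_\gamma\in K$, there is $g\in G(K)$ with $\Delta_\gamma(g)=u_\gamma$ for all $\gamma\in\Gamma(\bfi)$. We use induction on the length of $\bfi$. For the empty word, take $g=\prod_i\varphi_i(\diag(u_{\varpi_i},u_{\varpi_i}^{-1}))$.

Let $\bfi=(j,\bfi')$, and choose $g'$ with $\Delta_\delta(g')=u_{s_j\delta}$ for all $\delta\in\Gamma(\bfi')$. Put $g=g'\,\overline{s_j}^{\,-1}y_j(z)$. By \eqref{equ word}, \eqref{equ invariance} and \eqref{equ sl2}, we have $\Delta_{s_j\delta}(g)=\Delta_\delta(g')=u_{s_j\delta}$ for these $\delta$, whatever $z$ is. The only remaining weight is $\varpi_j$. By \eqref{equ expansion},
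\[
\Delta_{\varpi_j}(g)=\Delta_{\varpi_j}(g'\,\overline{s_j}^{\,-1})+z\,u_{s_j\varpi_j},
\]
and this equals $u_{\varpi_j}$ for a suitable $z\in K$.
\end{proof}

\section{Proofs of the results}\label{sec proofs}

Throughout this section we fix an MV polytope $P=P(M_\bullet)$, a lift $g$ of $P$, and $j\in I$. We put $d=M_{\varpi_j}-M_{s_j\varpi_j}$, so that $c=c_j(P)=d-1$. For $\gamma\in\Gamma_j$ we write $n=\langle h_j,\gamma\rangle$, and $p_0,\dots,p_n$ are the coefficients in \eqref{equ expansion}. Note that $\val p_0=M_\gamma$ and $\val p_n=M_{s_j\gamma}$.

\subsection{The proof of Theorem \ref{thm main}}

\begin{prop}\label{prop formula}
For all $\gamma\in\Gamma_j$ and $k\geq0$,
\begin{equation}\label{equ formula}
M^{(k)}_\gamma=\min_{0\leq l\leq n}\{\val p_l+l(d-k)\}.
\end{equation}
\end{prop}

\begin{proof}
For a real number $a>0$, let $g_a=g\,y_j(at^{d-k})$. By \eqref{equ invariance}, $\Delta_\delta(g_a)\in K_{M_\delta}$ for all $\delta\in\Gamma^j$. By \eqref{equ expansion} and \eqref{equ trop},
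\[
\Delta_{\varpi_j}(g_a)=\Delta_{\varpi_j}(g)+at^{d-k}\Delta_{s_j\varpi_j}(g)\in K_{M_{\varpi_j}-k}.
\]
Compare this with \eqref{equ crystal}. In view of \eqref{equ word}, Lemma \ref{lem lift}(a), applied to a word beginning with $j$, shows that $g_a$ is a lift of $P^{(k)}$. Hence
\[
M^{(k)}_\gamma=\val\Delta_\gamma(g_a)=\val\sum_{l=0}^na^l\,p_l\,t^{l(d-k)}\qquad\text{for every }a>0.
\]
Let $q$ be the right hand side of \eqref{equ formula}. The sum involves no power of $t$ below $t^q$, and the coefficient of $t^q$ is a nonzero polynomial in $a$. Choosing $a>0$ which is not a root of this polynomial gives $M^{(k)}_\gamma=q$.
\end{proof}

Take $k=1$ in \eqref{equ formula} and keep only the terms $l=0$ and $l=n$. This gives
\begin{equation}\label{equ key}
M'_\gamma\leq\min\{M_\gamma,\ M_{s_j\gamma}+c\,\langle h_j,\gamma\rangle\}\qquad(\gamma\in\Gamma_j).
\end{equation}

It remains to read \eqref{equ key} geometrically, as is done in \cite[Proposition 5.3]{Kam1} and \cite[Lemma 3.9]{JS}. Properties (i) and (ii) hold by Theorem \ref{thm crystal}. By \eqref{equ crystal} and \eqref{equ key} we have $M'_\gamma\leq M_\gamma$ for all $\gamma\in\Gamma$. So $P\subseteq\tf_j(P)$, which gives (iii). For (iv), let $x$ be any point of $P$ with $\langle x,\alpha_j\rangle\geq c$. The two expressions for $r_j$ in \eqref{equ reflection} yield
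\begin{align*}
\langle r_j(x),\gamma\rangle&=\langle x,s_j\gamma\rangle+c\,\langle h_j,\gamma\rangle\geq M_{s_j\gamma}+c\,\langle h_j,\gamma\rangle\geq M'_\gamma&&(\gamma\in\Gamma_j),\\
\langle r_j(x),\gamma\rangle&=\langle x,\gamma\rangle-(\langle x,\alpha_j\rangle-c)\langle h_j,\gamma\rangle\geq M_\gamma=M'_\gamma&&(\gamma\in\Gamma^j).
\end{align*}
Thus $r_j(x)\in\tf_j(P)$, and Theorem \ref{thm main} is proved. \qed

\subsection{The proof of Theorem \ref{thm one}}
If $n=1$, the terms $l=0$ and $l=n$ are the only ones in \eqref{equ formula}. So \eqref{equ key} is an equality. \qed

\begin{rem}
In general, \eqref{equ key} is strict exactly when some term with $0<l<n$ is smaller than both extreme terms. This happens in the example of type $D_4$ in \cite[Section 5.4]{JS}. There $n=2$, both extreme terms are $0$, and $M'_\gamma=-1$.
\end{rem}

\subsection{The proof of Theorem \ref{thm string}}
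Put $b=M_{-s_j\varpi_j}$, so that $m=d-b$. We have $M_{-\varpi_j}=0$, because $\mu_{w_0}=0$. In \eqref{equ formula} take $k=0$ and $\gamma=-s_j\varpi_j$, for which $n=1$. The term $l=1$ gives $b\leq d$, that is, $m\geq0$.

To bound the middle coefficients, we repeat the proof of Proposition \ref{prop formula} with $x_j$ in place of $y_j$. Right multiplication by $x_j(z)$ fixes $\Delta_\delta$ whenever $\langle h_j,\delta\rangle\geq0$. For $\gamma\in\Gamma_j$, the $\SL_2$ identity $E_j^{n-l}v_{s_j\gamma}/(n-l)!=F_j^lv_\gamma/l!$ gives
\begin{equation}\label{equ mirror}
\Delta_{s_j\gamma}(g\,x_j(z))=\sum_{l=0}^np_lz^{n-l}.
\end{equation}
In particular, for every real $a>0$,
\[
\Delta_{-\varpi_j}(g\,x_j(at^{-b}))=\Delta_{-\varpi_j}(g)+at^{-b}\Delta_{-s_j\varpi_j}(g)\in K_0 .
\]
Extend a reduced word of $s_jw_0$ by one letter on the right to a reduced word $\bfi$ of $w_0$. All proper prefixes of $\bfi$ lie in $W_j^+$, and the weights $w_0\varpi_i$ are the negatives of the fundamental weights. So $-\varpi_j$ is the only $\delta\in\Gamma(\bfi)$ with $\langle h_j,\delta\rangle<0$. By Lemma \ref{lem lift}(a), $g\,x_j(at^{-b})$ is again a lift of $P$. Taking $z=at^{-b}$ in \eqref{equ mirror}, with $a$ outside a finite set, we find
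\[
M_{s_j\gamma}=\min_{0\leq l\leq n}\{\val p_l-(n-l)b\}.
\]

Now let $k\geq\max\{0,m-1\}$ and put $c'=c_j(P^{(k)})=d-k-1$. Then $c'\leq b$, so for all $l$,
\[
\val p_l+lc'\geq M_{s_j\gamma}+(n-l)b+lc'\geq M_{s_j\gamma}+nc',
\]
with equality for $l=n$. Proposition \ref{prop formula} gives $M^{(k+1)}_\gamma=M_{s_j\gamma}+nc'$. Since $M_{s_j\gamma}=M^{(k)}_{s_j\gamma}$, this is \eqref{equ string}.

Finally we check minimality, following \cite[Proposition 5.3]{Kam1}. Let $\mu_\bullet$ and $r_j$ now refer to $P^{(k)}$, and let $Q=P(N_\bullet)$ be a pseudo-Weyl polytope with the properties (i)--(iv) for $P^{(k)}$. By (i), $N_\gamma=M^{(k+1)}_\gamma$ for $\gamma\in\Gamma^j$. For $\gamma\in\Gamma_j$, write $s_j\gamma=w\varpi_i$ with $w\in W_j^-$. Then $\langle r_j(\mu_w),\gamma\rangle=M^{(k+1)}_\gamma$ by \eqref{equ string}. If $\langle\mu_w,\alpha_j\rangle\geq c'$, then $r_j(\mu_w)\in Q$. Otherwise $\langle\mu_w,\gamma\rangle<\langle r_j(\mu_w),\gamma\rangle$, and $\mu_w\in Q$. In both cases $N_\gamma\leq M^{(k+1)}_\gamma$. Hence $P^{(k+1)}\subseteq Q$. By Theorem \ref{thm main}, $P^{(k+1)}$ itself has the properties (i)--(iv), so it equals $AM_j(P^{(k)})$. \qed

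\end{document}
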